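\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\fX}{{\mathfrak{X}}}

\def\irr#1{{\rm Irr}(#1)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\sbs{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Different Primes and Feit's Conjecture]{Commuting Elements for Different Primes and Feit's Conjecture}
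\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feit conjectured that a finite group with an irreducible character of conductor $c$ has an element of order $c$. We prove this, in a strong form and for all finite groups, when $c$ has at most six prime divisors and when the field of values has prime power degree. For an arbitrary irreducible character, we prove it for the part of $c$ belonging to at least four fifths of its prime divisors. The Classification of Finite Simple Groups is not used.
\end{abstract}

\maketitle

\section{Introduction}

When the representation theory of a finite group $G$ is examined at several primes at once, the expected conclusion is often that elements belonging to those primes commute. This is the case for the two-prime height zero conjecture of Malle and Navarro \cite{MN20}, and for the conjectures of Navarro, Rizo and Schaeffer Fry on principal blocks \cite{NRS1, NRS2}. In this paper we study a much older problem of this type. It involves any number of primes and a single character.

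\medskip

Write $\QQ_n$ for the $n$-th cyclotomic field. The \emph{conductor} $c(F)$ of an abelian number field $F$ is the least $n$ with $F\sbs\QQ_n$. If $\chi\in\irr G$, then $\QQ(\chi)$ is the field generated by the values of $\chi$, and $c(\chi)$ is its conductor. For each prime $p$, the group $G$ clearly has an element of order $c(\chi)_p$. The question is whether these elements can be chosen to commute. It goes back to Problem 41 in Brauer's list \cite{Br63} and was posed by Feit in \cite{Fe80}.

\begin{conjA}
Let $G$ be a finite group and let $\chi\in\irr G$. Then $G$ has an element of order $c(\chi)$.
\end{conjA}

A stronger statement was proposed by Boltje, Kleshchev, Navarro and Tiep \cite{BKNT} and studied by Boltje and Navarro \cite{BN}.

\begin{conjB}
Let $G$ be a finite group and let $\fX$ be a representation affording $\chi\in\irr G$. Then $\fX(g)$ has an eigenvalue of order $c(\chi)$ for some $g\in G$.
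\end{conjB}

Conjecture A was proved for solvable groups by Amit and Chillag \cite{AC} and by Ferguson and Turull \cite{FT}, and it was reduced in \cite{BKNT} to an inductive condition on simple groups. For arbitrary groups there is a classical method, due to Blichfeldt, Burnside and Brauer (see \cite{Br64}). It applies when $\QQ(\chi)$ has a subfield of conductor $c(\chi)$ which is \emph{cyclic} over $\QQ$. This happens if $c(\chi)$ has at most two prime divisors, or if no prime divides $c(\chi)$ exactly once. The method already fails for three primes. For instance, $\QQ(\sqrt3,\sqrt{-5})$ has conductor $60$, while its quadratic subfields have conductors $12$, $15$ and $20$. As far as we know, Conjecture A has remained open for conductors with three prime divisors.

\medskip

Our main result replaces cyclic Galois groups by elementary ones, in the sense of Brauer. Its conclusion is stronger than that of Conjecture B. Let us say that $\chi$ \emph{attains} the positive integer $n$ if there is $g\in G$ such that $\chi(g)\ne0$ and $\fX(g)$ has an eigenvalue of order divisible by $n$. In this case, some power of $g$ has an eigenvalue of order $n$, and some power of $g$ has order $n$.

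\begin{thmC}
Let $G$ be a finite group, let $\chi\in\irr G$, and let $F$ be a subfield of $\QQ(\chi)$. If at most one Sylow subgroup of $\Gal(F/\QQ)$ is non-cyclic, then $\chi$ attains $c(F)$.
\end{thmC}

Since $\chi(g)\ne0$, the commuting elements that we find lie in defect groups of the blocks of $\chi$ for the different primes (Corollary \ref{blocks}). From Theorem C we deduce the following.

\begin{thmD}
Let $G$ be a finite group, let $\chi\in\irr G$ and write $c=c(\chi)$. Then $\chi$ attains $c$, and so Conjectures A and B hold for $\chi$, in each of the following cases.
\begin{enumerate}[(a)]
\item The number $c$ has at most six distinct prime divisors.
\item At most one Sylow subgroup of $\Gal(\QQ(\chi)/\QQ)$ is non-cyclic. This holds, for instance, if $|\QQ(\chi):\QQ|$ is a prime power or is less than $36$.
\item The degree $|\QQ_c:\QQ(\chi)|$ is a prime power, or it is not divisible by $m^{m-1}$ for any odd prime $m$.
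\item $\chi(1)<18$.
\end{enumerate}
\end{thmD}

Our third theorem has no hypothesis on $G$ or on $\chi$. If $\rho$ is a set of primes, then $n_\rho$ denotes the $\rho$-part of the integer $n$.

\begin{thmE}
Let $G$ be a finite group, let $\chi\in\irr G$, and let $\pi$ be the set of prime divisors of $c=c(\chi)$.
\begin{enumerate}[(a)]
\item The character $\chi$ attains $c_\rho$ for every $\rho\sbs\pi$ with $|\rho|\le6$.
\item The character $\chi$ attains $c_\rho$ for some $\rho\sbs\pi$ with $|\rho|\ge\frac45|\pi|$.
\end{enumerate}
\end{thmE}

In Theorem \ref{cyclicsylow} below we also show that, for Conjecture A, the primes with cyclic Sylow subgroups need not be counted among the six. In Corollary \ref{hungtiep} we obtain an inequality conjectured by Hung and Tiep, in all the cases of Theorem D.

\medskip

We do not prove Conjecture A in full. Proposition \ref{counter} gives conditions that a counterexample must satisfy, and Remark \ref{limit} exhibits a field with seven ramified primes which Theorem C does not reach.

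\section{Theorem C}\label{sectionC}

Our notation for characters follows \cite{Is}. Throughout, $\cG=\Gal(\QQ_{|G|}/\QQ)$. This group acts on the $\QQ_{|G|}$-valued class functions of $G$ and of its subgroups by acting on their values. Since $\QQ_a\cap\QQ_b=\QQ_{\gcd(a,b)}$, an abelian number field $F$ is contained in $\QQ_n$ if and only if $c(F)$ divides $n$.

We need Brauer's induction theorem (see \cite[Theorem 8.4]{Is}).

\begin{thm}\label{brauer}
Every character of a finite group $G$ is a $\ZZ$-linear combination of characters of the form $\lambda^G$, where $\lambda$ is a linear character of a subgroup of $G$.
\end{thm}

We use this theorem one prime at a time, as in the proof of the Brauer--Witt theorem. If $\ell$ is a prime, let $\ZZ_{(\ell)}$ be the ring of rational numbers with denominator prime to $\ell$, and let $\cM_\ell$ be the $\ZZ_{(\ell)}$-span of $\irr G$. The key observation is that the Galois groups in Theorem C embed in the unit group of a \emph{local} ring.

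\begin{lem}\label{local}
Let $\chi\in\irr G$, let $F$ be a subfield of $\QQ(\chi)$, and let $\ell$ be a prime. Suppose that $\Gal(F/\QQ)=L\times C$, where $L$ is an $\ell$-group and $C$ is a cyclic $\ell'$-group. Then there exist a commutative local $\ZZ_{(\ell)}$-algebra $R$, a homomorphism $\omega\colon\cG\to R^\times$ with kernel $\Gal(\QQ_{|G|}/F)$, and a $\ZZ_{(\ell)}$-linear map $\Phi\colon\cM_\ell\to R$ such that:
\begin{enumerate}[(a)]
\item $\Phi(\chi)=1$;
\item $\Phi(\psi)=0$ if $\psi\in\irr G$ is not Galois conjugate to $\chi$;
\item $\Phi(\xi^\sigma)=\omega(\sigma)\Phi(\xi)$ for all $\xi\in\cM_\ell$ and $\sigma\in\cG$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be an algebraic closure of $\FF_\ell$, and let $R=kL$ be the group algebra. As $L$ is an abelian $\ell$-group, $R$ is commutative and local. As $C$ is a cyclic $\ell'$-group, there is an injective homomorphism $\mu\colon C\to k^\times$. The map $(x,y)\mapsto\mu(y)x$ is then an injective homomorphism $L\times C\to R^\times$. Let $\omega$ be its composition with the restriction map $\cG\to\Gal(F/\QQ)$.

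Define $\Phi$ on the basis $\irr G$ by setting $\Phi(\chi^\tau)=\omega(\tau)$ for $\tau\in\cG$, and $\Phi(\psi)=0$ for the remaining $\psi\in\irr G$. This is well defined, because the stabilizer of $\chi$ in $\cG$ acts trivially on $F$. Parts (a) and (b) hold by definition. Part (c) holds for $\xi\in\irr G$, and hence for all $\xi\in\cM_\ell$, since $\cG$ fixes the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem C]
By hypothesis, there is a prime $\ell$ for which Lemma \ref{local} applies. Let $R$, $\omega$ and $\Phi$ be as in that lemma. Since $R$ is local, if a finite sum of elements of $R$ is a unit, then one of the summands is a unit.

\smallskip

\textit{Step 1. There exist $H\le G$ and a linear constituent $\lambda$ of $\chi_H$ such that $\Phi(\lambda^G)$ is a unit.}

\smallskip

By Theorem \ref{brauer}, write $\chi=\sum_i a_i(\lambda_i)^G$, where $a_i\in\ZZ$ and the $\lambda_i$ are linear characters of subgroups of $G$. Then $1=\sum_i a_i\Phi((\lambda_i)^G)$. Hence there is a linear character $\lambda$ of some $H\le G$ such that $\Phi(\lambda^G)$ is a unit. By Lemma \ref{local}(b), we have $[\lambda^G,\chi^\tau]\ne0$ for some $\tau\in\cG$. By Lemma \ref{local}(c), we may replace $\lambda$ by $\lambda^{\tau^{-1}}$. Step 1 now follows by Frobenius reciprocity.

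\smallskip

For each positive integer $d$ prime to $\ell$, let
$$Y_d=\{h\in H\mid o(\lambda(h))_{\ell'}=d\}.$$
Let $1_d$ be the characteristic function of $Y_d$ on $H$, and put $\xi_d=(\lambda 1_d)^G$.

\smallskip

\textit{Step 2. Every $\xi_d$ lies in $\cM_\ell$, and $\Phi(\xi_d)$ is a unit for some $d$.}

\smallskip

Let $Z$ be the Hall $\ell'$-subgroup of the cyclic group $\lambda(H)$. The map $h\mapsto\lambda(h)_{\ell'}$ is a homomorphism from $H$ onto $Z$, and $1_d$ is the inflation of the characteristic function $f$ of the set of elements of order $d$ in $Z$. If $\nu\in\irr Z$, then
$$|Z|\,[f,\nu]=\sum_{z\in Z,\ o(z)=d}\overline{\nu(z)}.$$
This is an algebraic integer fixed by all Galois automorphisms, so it lies in $\ZZ$. Therefore $[f,\nu]\in\ZZ_{(\ell)}$. It follows that $\lambda1_d$ is a $\ZZ_{(\ell)}$-linear combination of linear characters of $H$, and so $\xi_d\in\cM_\ell$.

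The non-empty sets $Y_d$ partition $H$, so $\lambda^G=\sum_d\xi_d$. By Step 1, some $\Phi(\xi_d)$ is a unit.

\smallskip

\textit{Final Step.} Fix $d$ such that $\Phi(\xi)$ is a unit, where $\xi=\xi_d$, and let
$$Y=\{h\in Y_d\mid\chi(h)\ne0\}.$$
All Galois conjugates of $\chi$ have the same zeros. Hence, for all $\sigma,\tau\in\cG$, Frobenius reciprocity gives
\begin{equation}\label{inner}
[\xi^\sigma,\chi^\tau]=\frac1{|H|}\sum_{h\in Y}\lambda(h)^\sigma\,\overline{\chi^\tau(h)}.
\end{equation}
Since $\Phi(\xi)\ne0$, this shows that $Y$ is not empty. Choose $g\in Y$ such that $\epsilon=\lambda(g)$ has the largest possible order. For $h\in Y$, the order of $\lambda(h)$ is $d$ times a power of $\ell$. It therefore divides $o(\epsilon)$, and so $\lambda(h)$ is a power of $\epsilon$.

Suppose that $\sigma\in\cG$ fixes $\epsilon$. By \eqref{inner}, we have $[\xi^\sigma,\chi^\tau]=[\xi,\chi^\tau]$ for all $\tau\in\cG$. By parts (b) and (c) of Lemma \ref{local},
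$$\Phi(\xi)=\Phi(\xi^\sigma)=\omega(\sigma)\Phi(\xi).$$
As $\Phi(\xi)$ is a unit, we conclude that $\omega(\sigma)=1$, that is, $\sigma$ acts trivially on $F$. By Galois theory $F\sbs\QQ(\epsilon)$, and so $c(F)$ divides $o(\epsilon)$.

Finally, $\chi(g)\ne0$ because $g\in Y$, and $\epsilon$ is an eigenvalue of $\fX(g)$ because $\lambda$ is a constituent of $\chi_H$. Thus $\chi$ attains $c(F)$.
\end{proof}

The next statement translates Theorems C, D and E into the language of blocks.

\begin{cor}\label{blocks}
Suppose that $\chi\in\irr G$ attains $n$. For each prime $p$ dividing $n$, let $B_p$ be the $p$-block of $G$ containing $\chi$. Then there are defect groups $D_p$ of $B_p$ and elements $x_p\in D_p$ of order $n_p$ such that $[x_p,x_q]=1$ for all primes $p$ and $q$ dividing $n$.
\end{cor}

\begin{proof}
There is $g\in G$ of order divisible by $n$ with $\chi(g)\ne0$. A character in $B_p$ vanishes on every element whose $p$-part lies in no defect group of $B_p$ (see \cite[Corollary 5.9]{Na98}). Hence $g_p$ lies in some defect group $D_p$ of $B_p$, and we take for $x_p$ a suitable power of $g_p$.
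\end{proof}

\section{Conjecture B and the Ramified Primes}\label{sectionB}

In this section we prove Theorems D and E. We fix $\chi\in\irr G$ and write $K=\QQ(\chi)$, $c=c(\chi)$ and $A=\Gal(K/\QQ)$. Let $\pi$ be the set of prime divisors of $c$.

For $p\in\pi$, let $U_p=\Gal(\QQ_c/\QQ_{c/p})$. This group acts faithfully on $\QQ_{c_p}$ and trivially on $\QQ_{c/c_p}$. In particular, the product of the groups $U_p$ in $\Gal(\QQ_c/\QQ)$ is direct. Since $K\not\sbs\QQ_{c/p}$, the image of $U_p$ in $A$ is non-trivial. We fix an element $\sigma_p$ of prime order in this image. If $F$ is a subfield of $K$ on which $\sigma_p$ acts non-trivially, then $c(F)$ divides $c$ but does not divide $c/p$, and so $c(F)_p=c_p$.

For each prime $m$, let $A_m$ be the Sylow $m$-subgroup of $A$, and let
$$\pi_m=\{p\in\pi\mid o(\sigma_p)=m\}.$$
Thus $\pi$ is the disjoint union of the sets $\pi_m$. We call a subset $\rho\sbs\pi_m$ \emph{good} if there is a linear character $\mu$ of $A_m$ with $\mu(\sigma_p)\ne1$ for all $p\in\rho$, and \emph{bad} otherwise. Linear characters of subgroups of $A_m$ extend to $A_m$. Hence $\rho$ is good if and only if some linear form on the $\FF_m$-vector space $\langle\sigma_p\mid p\in\rho\rangle$ is non-zero on $\sigma_p$ for all $p\in\rho$.

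\begin{lem}\label{onebad}
Let $\rho\sbs\pi$ and let $\ell$ be a prime. If $\rho\cap\pi_m$ is good for all primes $m\ne\ell$, then $\chi$ attains $c_\rho$.
\end{lem}

\begin{proof}
For $m\ne\ell$, choose $\mu_m\in\irr{A_m}$ with $\mu_m(\sigma_p)\ne1$ for all $p\in\rho\cap\pi_m$. Let $N$ be the product of the kernels of the $\mu_m$, and let $F$ be the fixed field of $N$ in $K$. Then $\Gal(F/\QQ)\cong A/N$ is the direct product of $A_\ell$ and a cyclic $\ell'$-group. Moreover, $\sigma_p\notin N$ for all $p\in\rho$, so $c_\rho$ divides $c(F)$. Now apply Theorem C.
\end{proof}

\begin{lem}\label{forms}
Let $V$ be a vector space of dimension $k$ over $\FF_m$, spanned by non-zero vectors $v_1,\ldots,v_t$, which need not be distinct.
\begin{enumerate}[(a)]
\item Some linear form on $V$ vanishes on $v_i$ for at most $t/m$ indices $i$.
\item If every linear form on $V$ vanishes on some $v_i$, then $k\ge2$ and $t-k\ge m-1$. In particular, $t\ge m+1$.
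\end{enumerate}
\end{lem}

\begin{proof}
The proportion of linear forms vanishing on a given $v_i$ is $1/m$, so (a) follows by averaging.

In (b), it is clear that $k\ge2$. We may assume that $v_1,\ldots,v_k$ is a basis. There are $(m-1)^k$ linear forms which vanish on no vector of this basis. If $j>k$, then $v_j$ has a non-zero coordinate, so at most $(m-1)^{k-1}$ of these forms vanish on $v_j$. Therefore $(t-k)(m-1)^{k-1}\ge(m-1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem E]
(a) By Lemma \ref{forms}(b), a bad subset of $\pi_m$ has at least $m+1$ elements. If $\rho\cap\pi_\ell$ and $\rho\cap\pi_m$ were both bad for two different primes $\ell$ and $m$, we would have $|\rho|\ge\ell+m+2\ge7$. So Lemma \ref{onebad} applies.

(b) Write $t_m=|\pi_m|$, and choose a prime $\ell$ such that $s=t_\ell/\ell$ is as large as possible. For each $m\ne\ell$, Lemma \ref{forms}(a) allows us to remove at most $t_m/m$ primes from $\pi_m$ so as to leave a good set. Let $\rho$ be the set of primes of $\pi$ that remain. Then $\chi$ attains $c_\rho$ by Lemma \ref{onebad}. Since $t_2\le2s$ and $t_3\le3s$, we have
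$$|\pi\setminus\rho|-\frac{|\pi|}5\le\sum_m t_m\left(\frac1m-\frac15\right)-s\le\frac{3t_2}{10}+\frac{2t_3}{15}-s\le0,$$
as required.
\end{proof}

For Theorem D we need one more observation.

\begin{lem}\label{degree}
If $\chi$ attains $n$, then $|K\QQ_n:K|\le\chi(1)$.
\end{lem}

\begin{proof}
There is $x\in G$ such that $\fX(x)$ has an eigenvalue $\epsilon$ of order $n$. By Newton's identities, the characteristic polynomial of $\fX(x)$ has its coefficients in $K$. It has degree $\chi(1)$ and vanishes at $\epsilon$.
\end{proof}

\begin{prop}\label{counter}
Suppose that $\chi$ does not attain $c$. Then there are two different primes $\ell$ and $m$ such that all of the following hold:
\begin{enumerate}[(a)]
\item $|\pi|\ge\ell+m+2$;
\item $A_\ell$ and $A_m$ are non-cyclic;
\item $\ell^{\ell-1}m^{m-1}$ divides $|\QQ_c:K|$;
\item $\ell^{\ell-1}m^{m-1}\le\chi(1)$.
\end{enumerate}
\end{prop}

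\begin{proof}
By Lemma \ref{onebad}, there are different primes $\ell$ and $m$ such that $\pi_\ell$ and $\pi_m$ are both bad. Parts (a) and (b) follow from Lemma \ref{forms}(b).

Let $\beta$ be a minimal bad subset of $\pi_m$, and fix $r\in\beta$. Put $\gamma=\pi_\ell\cup\beta$ and $n=c_{\gamma\setminus\{r\}}$. By Lemma \ref{onebad}, the character $\chi$ attains $n$. Since $K\QQ_n\sbs\QQ_c$, and in view of Lemma \ref{degree}, parts (c) and (d) will follow if we show that $\ell^{\ell-1}m^{m-1}$ divides $|K\QQ_n:K|$.

Let $E$ be the external direct product of the groups $\langle\sigma_p\rangle$ for $p\in\gamma$, and let $E_0$ be the kernel of the multiplication map $E\to A$. Applying Lemma \ref{forms}(b) to $\pi_\ell$ and to $\beta$, we see that $\ell^{\ell-1}m^{m-1}$ divides $|E_0|$.

For $p\in\gamma$, let $W_p$ be the preimage of $\langle\sigma_p\rangle$ in $U_p$, and let
$$W=\prod_{p\in\gamma}W_p\le\Gal(\QQ_c/\QQ).$$
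This product is direct, so restricting each component to $K$ defines a surjective homomorphism $f\colon W\to E$. Let $M=f^{-1}(E_0)$. Then $M$ is the group of elements of $W$ acting trivially on $K$.

Let $M_0$ be the kernel of the action of $M$ on $K\QQ_n$, and let $w\in M_0$. For $p\in\gamma\setminus\{r\}$, the element $w$ acts trivially on $\QQ_{c_p}$, so its component in $W_p$ is trivial. Hence $w\in W_r$. As $w$ acts trivially on $K$, it follows that $f(w)=1$. Therefore $E_0$ is a quotient of $M/M_0$, which embeds in $\Gal(K\QQ_n/K)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
If $\ell$ and $m$ are different primes, then at least one of them is odd, $\ell+m+2\ge7$, $\ell^2m^2\ge36$ and $\ell^{\ell-1}m^{m-1}\ge18$. Hence each hypothesis of Theorem D contradicts the corresponding part of Proposition \ref{counter}.
\end{proof}

Hung and Tiep \cite{HT} conjectured that $|\QQ_{c(\chi)}:\QQ(\chi)|\le\chi(1)$ for every irreducible character $\chi$ of a finite group. This would follow from Conjecture B (see \cite{BKNT}). Lemma \ref{degree} with $n=c$ gives the following.

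\begin{cor}\label{hungtiep}
In each of the cases of Theorem D, we have $|\QQ_{c(\chi)}:\QQ(\chi)|\le\chi(1)$.
\end{cor}

\begin{rem}\label{limit}
Theorem C alone does not allow us to replace six by seven. Let $\alpha_1,\ldots,\alpha_4$ be cubic Dirichlet characters of conductors $7$, $13$, $19$ and $31$. Let $K_3$ be the field of degree $9$ corresponding to the group $\langle\alpha_1\alpha_3\alpha_4,\,\alpha_2\alpha_3\alpha_4^2\rangle$. Each of its four cubic subfields is unramified at one of these four primes. The field $K_3(\sqrt3,\sqrt{-5})$ has conductor $60\cdot7\cdot13\cdot19\cdot31$, and every subfield to which Theorem C applies has a smaller conductor.
\end{rem}

\section{Conjecture A and Cyclic Sylow Subgroups}\label{sectionA}

We now show that the primes with cyclic Sylow subgroups can be removed one at a time. The argument is that of the Brauer--Suzuki theory of exceptional characters (see \cite[Chapter 7]{Is}).

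\begin{lem}\label{exceptional}
Let $\chi\in\irr G$, and let $p$ be a prime with $c(\chi)_p=p^a>1$. Suppose that the Sylow $p$-subgroups of $G$ are cyclic. Then there exist a cyclic subgroup $D\le G$ of order $p^a$ and $\eta\in\irr{\cent GD}$ such that $\QQ(\chi)\sbs\QQ(\eta)$.
\end{lem}

\begin{proof}
Since $c(\chi)$ divides $|G|$, the group $G$ has a subgroup $D$ of order $p^a$. All such subgroups are cyclic and conjugate. Write $N=\norm GD$ and $C=\cent GD$, and let
$$X=\{x\in G\mid D\le\langle x\rangle\}\sbs C.$$
The set of elements of $G$ of order divisible by $p^a$ is the disjoint union of the $|G:N|$ conjugates of $X$. Its intersection with $N$ is $X$, because $D$ is the only subgroup of $N$ of order $p^a$.

Let $e=p^{a-1}|G|_{p'}$. As $c(\chi)$ does not divide $e$, there is $\tau\in\cG$ acting trivially on $\QQ_e$ with $\chi^\tau\ne\chi$. The generalized character $\delta=\chi-\chi^\tau$ vanishes on all elements whose order is not divisible by $p^a$. Thus $\delta_N$ vanishes off $X$, and
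$$[\delta_N,\delta_N]=\frac1{|N|}\sum_{x\in X}|\delta(x)|^2=[\delta,\delta]=2.$$
Since $\delta(1)=0$, we have $\delta_N=\psi-\psi'$ for two different $\psi,\psi'\in\irr N$. The sum of the $\delta^\sigma$ over $\sigma\in\langle\tau\rangle$ is zero, so $\psi'$ is a Galois conjugate of $\psi$.

Suppose that $\sigma\in\cG$ fixes $\psi$. Then $\sigma$ fixes $\psi'$, because $\cG$ is abelian, and so it fixes $\delta_N$. Every non-zero value of $\delta$ is taken on $X$, so $\sigma$ fixes $\delta$. As $\chi$ is the only irreducible character with positive coefficient in $\delta$, it follows that $\sigma$ fixes $\chi$. Therefore $\QQ(\chi)\sbs\QQ(\psi)$.

Since $X\sbs C$, we also have
$$2|N:C|=[\delta_C,\delta_C]\le[\psi_C,\psi_C]+[\psi'_C,\psi'_C].$$
Each term on the right is at most $|N:C|$, with equality if and only if the corresponding character vanishes off $C$ (see \cite[Lemma 2.29]{Is}). Hence $\psi$ vanishes off the normal subgroup $C$ of $N$, and so $(\psi_C)^N=|N:C|\psi$. If $\eta$ is an irreducible constituent of $\psi_C$, then $\eta^N$ is a multiple of $\psi$. Thus $\QQ(\psi)\sbs\QQ(\eta)$.
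\end{proof}

\begin{thm}\label{cyclicsylow}
Let $G$ be a finite group, let $\chi\in\irr G$, and let $n$ be a divisor of $c(\chi)$. Suppose that there are at most six primes $p$ dividing $n$ for which the Sylow $p$-subgroups of $G$ are non-cyclic. Then $G$ has an element of order $n$. In particular, Conjecture A holds for every finite group which has non-cyclic Sylow subgroups for at most six primes.
\end{thm}

\begin{proof}
We use induction on the number of prime divisors of $n$. If there are at most six of them, the result follows from Theorem E(a). Otherwise, $G$ has cyclic Sylow $p$-subgroups for some prime $p$ dividing $n$. Let $D$ and $\eta$ be as in Lemma \ref{exceptional}. Then $n_{p'}$ divides $c(\eta)$, and the hypotheses hold for $\cent GD$, $\eta$ and $n_{p'}$. By induction, $\cent GD$ has an element $y$ of order $n_{p'}$. The cyclic group $D$ has an element $x$ of order $n_p$, and $xy$ has order $n$.
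\end{proof}

\begin{thebibliography}{BKNT}

\bibitem[AC]{AC} G. Amit and D. Chillag, On a question of Feit concerning character values of finite solvable groups, \emph{Pacific J. Math.} \textbf{122} (1986), 257--261.

\bibitem[BKNT]{BKNT} R. Boltje, A. Kleshchev, G. Navarro and P. H. Tiep, A reduction theorem for the Feit conjecture, preprint, 2025.

\bibitem[BN]{BN} R. Boltje and G. Navarro, Feit's conjecture, the canonical Brauer induction formula, and Adams operations, preprint, 2025.

\bibitem[Br63]{Br63} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol. I}, Wiley, New York, 1963, 133--175.

\bibitem[Br64]{Br64} R. Brauer, A note on theorems of Burnside and Blichfeldt, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 31--34.

\bibitem[Fe80]{Fe80} W. Feit, Some consequences of the classification of finite simple groups, in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 175--181.

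\bibitem[FT]{FT} P. A. Ferguson and A. Turull, On a question of Feit, \emph{Proc. Amer. Math. Soc.} \textbf{97} (1986), 21--22.

\bibitem[HT]{HT} N. N. Hung and P. H. Tiep, Degrees and fields of values of irreducible characters, preprint.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[MN20]{MN20} G. Malle and G. Navarro, Brauer's height zero conjecture for two primes, \emph{Math. Z.} \textbf{295} (2020), 1723--1732.

\bibitem[Na98]{Na98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[NRS1]{NRS1} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different primes, I, arXiv:2204.03129.

\bibitem[NRS2]{NRS2} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different primes, II, arXiv:2204.03130.

\end{thebibliography}

\end{document}
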